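# Blow-analytic equivalence of analytic functions to Nash functions on a compact manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every real analytic function on a compact Nash manifold is the composite of a Nash function and a blow-analytic homeomorphism, which is an analytic diffeomorphism outside the critical set. No assumption is made on the singularities. We also show that the analytic functions on a compact analytic manifold fall into countably many blow-analytic right-left classes, and that a compact analytic family meets only finitely many of them.

## 1. Introduction

A basic problem of real singularity theory is to count the essentially different analytic functions on a compact manifold. Fichou and Shiota [FS1] solved it for functions with only normal crossing singularities. Such a function is analytically equivalent to a Nash function, and there are at most countably many of them up to analytic right-left equivalence. Both statements fail for general singularities, because cross-ratios are analytic invariants and may vary transcendentally [Wh].

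Kuo [Ku] introduced blow-analytic equivalence to remove such moduli. It asks for an isomorphism between desingularizations that descends to a homeomorphism of the manifold. In [FS2], countability was obtained for *almost* blow-analytic equivalence, where the isomorphism need not descend, and the two relations were shown to differ. Our aim is to prove both statements of [FS1] for all analytic functions and for blow-analytic equivalence itself.

The first main result, theorem 3.2, says that every analytic function on a compact Nash manifold is blow-analytically equivalent to a Nash function. To our knowledge this is new even for topological equivalence. For germs, topological algebraicity is due to Mostowski [Mo] for sets and to Bilski, Parusiński and Rond [BPR] for functions. Arc-analytic homeomorphisms were obtained in [BKPR], using [PP]. Those proofs rest on Weierstrass preparation and iterated discriminants, which are local tools.

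The second main result, theorem 3.3, gives the countability of the set of classes and finiteness in compact families. Kuo [Ku] proved finiteness for families of germs with isolated singularities.

The difficulty is to make an isomorphism of desingularizations respect the fibres of the two resolution maps. These are not Thom maps, so Thom's second isotopy lemma does not apply (see Koike [Ko], who treats families of three-dimensional algebraic sets). We construct a resolution in which each exceptional divisor maps, by a logarithmic submersion, to a resolution of a stratum of the critical set, and similarly in every lower dimension. This is a logarithmic version of the resolution towers of Akbulut and King [AK]. Its construction uses the relative desingularization theorem of Abramovich, Temkin and Włodarczyk [ATW]. Such towers are trivial in families, as one sees by integrating a vector field upstairs in the manner of Kuo. Following an idea of Coste, Ruiz and Shiota [CRS], we then use Popescu's theorem to deform a function, together with its tower, to a Nash function.

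The rest of this section fixes the definitions, and section two collects the algebraic tools. Section three proves the isotopy theorem for towers and states the main results. Towers are constructed in section four, and the main results are proved in section five.

Throughout, manifolds and maps between them are real analytic, $M$ is a compact connected manifold of dimension $n>0$, and $\operatorname{Sing} f$ is the critical set of $f$. Nash means analytic and semialgebraic.

### 1.1. Blow-analytic equivalence

**Definition 1.1.** A *modification centred in* $\operatorname{Sing} f$ is the blowing-up $\sigma:N\to M$ of a non-zero coherent ideal whose zero set lies in $\operatorname{Sing} f$, such that $N$ is a manifold.

Analytic functions $f,g$ on $M$ are *blow-analytically equivalent* if there are modifications $\sigma:N\to M$ and $\sigma':N'\to M$, centred in $\operatorname{Sing} f$ and $\operatorname{Sing} g$, an analytic diffeomorphism $\Phi:N\to N'$ and a homeomorphism $h$ of $M$ such that
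$$\sigma'\circ\Phi=h\circ\sigma,\qquad f=g\circ h.$$
They are *blow-analytically R-L equivalent* if this holds for $\tau\circ f$ and $g$, for some analytic diffeomorphism $\tau$ of $\mathbf R$.

This implies equivalence in the sense of Kuo, and in the sense of [FS2] with singular centres allowed. We never use transitivity.

### 1.2. Towers

A *manifold with faces* is a manifold $N$ with a finite family of closed hypersurfaces, its *faces*, such that those through any given point are distinct coordinate hyperplanes $x_1=0,\dots,x_r=0$. A *stratum* is a connected component of $N$ or of an intersection of faces. Each face is a manifold with faces, cut out by the other ones. A *monomial* is a function which is locally a unit times $x_1^{\alpha_1}\cdots x_r^{\alpha_r}$.

The bundle $T^{\log}N$ has the local frame $x_i\partial_i$ for $i\le r$ and $\partial_i$ for $i>r$. Its sections are the vector fields tangent to the faces. A map which pulls equations of faces back to monomials has a differential between these bundles. It is a *log submersion* if this differential is everywhere onto.

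**Definition 1.2.** A *tower* over a manifold $L$ consists of manifolds with faces $N_0,\dots,N_d$ and proper maps $\sigma_l:N_l\to L$. All faces of $N_k$ for $k<d$, and some faces of $N_d$, are *attached*. An attached face $E$ of $N_k$ has a *level* $l<k$ and a map $p_E:E\to N_l$ with $\sigma_l\circ p_E=\sigma_k$. We require the following.

(a) The map $p_E$ is a log submersion. The point $p_E(x)$ lies on a face if and only if $x$ lies on an attached face of level less than $l$.

(b) Let $E,E'$ be attached faces of $N_k$ of levels $l\ge l'$. If $l=l'$, then $p_E=p_{E'}$ on $E\cap E'$. If $l>l'$, then locally $p_E$ maps $E\cap E'$ into a face $H$ of level $l'$, and $p_{E'}=p_H\circ p_E$ there.

(c) Let $N_l^*$ be the complement of the attached faces in $N_l$. Then $\coprod_l N_l^*\to L$ is injective.

We write $\sigma:N\to L$ for the top map $\sigma_d$.

## 2. Preliminaries

We recall what is needed about analytic function rings, logarithmic geometry and desingularization.

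### 2.1. The ring of analytic functions

Let $A$ be the ring of analytic functions on $M$, and let $X=\operatorname{Spec}A$. The ring $A$ is a regular excellent domain of dimension $n$. Its maximal ideals are the points of $M$, and its completions there are $\mathbf R[[x_1,\dots,x_n]]$ (see [ABR, Ch. VIII]).

Our schemes are reduced and projective over $X$, or open in such schemes. In a projective one, closed points have residue field $\mathbf R$ or $\mathbf C$, and an open set containing all closed points of a closed subset contains that subset. The real points of a closed $W\subset\mathbf P^m_A$ form a compact analytic subspace $W(\mathbf R)$ of $M\times\mathbf P^m(\mathbf R)$, with the same completed local rings.

A projective birational morphism onto a regular scheme of this kind is the blowing-up of an ideal. After division by its divisorial part, this ideal is trivial wherever the morphism is an isomorphism.

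**Theorem 2.1.** (Popescu [Po]) *For any subfield $k$ of $\mathbf R$, the ring $A$ is a filtered colimit of smooth $k$-algebras of finite type.*

### 2.2. Toroidal pairs

We refer to [K1], [K2] and [Ni]. A *pair* is a normal scheme $W$ with a nowhere dense closed subset $\partial W$. It carries the log structure of functions invertible off $\partial W$, which we call monomials. A morphism of pairs $p:W\to V$ satisfies $p^{-1}(\partial V)\subset\partial W$.

A pair is *snc* if $W$ is regular and $\partial W$ is a divisor with regular components crossing normally. Its *strata* are then the irreducible components of $W$ and of intersections of boundary components. A pair is *toroidal* if it is log regular. Charts are Zariski local unless we say otherwise, and the log regular locus is open.

We recall Kato's criterion. A homomorphism $Q\to\mathcal O_{W,x}$ from a fine saturated monoid is a log regular chart if and only if the quotient of $\mathcal O_{W,x}$ by the non-units coming from $Q$ is regular, of codimension equal to the rank of $Q$ modulo the elements mapping to units. In that case $W$ is normal and toroidal at $x$, with boundary the set where some element of $Q$ vanishes.

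A *toroidal modification* is a composite of normalized blowings-up of monomial ideals. We use these standard facts.

- A toroidal modification of a toroidal pair is toroidal and log smooth over it.
- Closed strata of a toroidal pair are toroidal and have monomial ideals. Their monomials extend locally to monomials.
- Log smoothness is preserved by saturated base change. A saturated log scheme which is log smooth over a toroidal pair is toroidal.
- An ideal that is trivial off the boundary and becomes invertible on a toroidal modification has monomial integral closure.

We call an ideal *quasi-monomial* if its integral closure is monomial. This property is étale local and is preserved by pull-back and by sums. The normalized blowing-up of such an ideal is a toroidal modification.

For snc pairs, Kato's chart criterion, applied to completions, gives a Jacobian criterion. Let $p:Z\to V$ be a morphism of snc pairs and $z$ a closed point. Take parameters $(u,w)$ at $p(z)$, where the $u_i$ define the boundary. Then $p$ is log smooth at $z$ if and only if the pull-backs of the $du_i/u_i$ and $dw_j$ are independent in the logarithmic cotangent space at $z$.

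**Lemma 2.2.** *Let $p:Z\to V$ be a projective morphism of snc pairs and $Y$ a stratum of $Z$.*

*(1) If $p$ is log smooth, it maps $Y$ log smoothly onto a stratum of $V$.*

*(2) Suppose that $p(Y)\not\subset\partial V$ and $p|_Y$ is log smooth. Then $p$ is log smooth near $Y$. Étale locally along $Y$ we have $Z\cong Y\times\mathbf A^c$ over $V$, the boundary of $\mathbf A^c$ being its coordinate hyperplanes.*

*Proof.* Let $x_1,\dots,x_c$ be the boundary equations defining $Y$. The logarithmic cotangent space of $Y$ is the subspace of that of $Z$ with no residue along the $x_a$. It contains the pull-backs of the $dw_j$, and of those $du_i/u_i$ for which $u_i$ does not vanish on $p(Y)$. This gives (1) and the first assertion of (2).

In (2), the criterion also shows that $(p,x):Z\to V\times\mathbf A^c$ is log smooth when the hypersurfaces $x_a=0$ are omitted from both boundaries. By the chart criterion, $Z$ is locally étale over the product of $\mathbf A^c$ with a log smooth scheme over $V$. $\square$

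### 2.3. Desingularization theorems

**Theorem 2.3.** *Let $W$ be a pair whose boundary is the support of a Cartier divisor. Let $B\subset\partial W$ be closed and let $W^0\supset W\setminus B$ be open. Assume that $W\setminus B$ is snc and that $W^0$ is toroidal, possibly with étale charts. Then there is a projective birational morphism $W'\to W$ such that $W'$, with the preimage of $\partial W$, is snc. It is an isomorphism off $B$ and a toroidal modification over $W^0$.*

*Proof.* Resolve $W^0$ by star subdivisions of cones belonging to strata inside $B$, beginning with their barycentres ([K2, §10], [Ni, §5]). Extend the ideals blown up to ideals with zero set over $B$. Then apply [Te, Theorem 1.1.6], first to the scheme and then to its boundary components. That theorem leaves the snc locus unchanged. $\square$

The next statement is the case of [ATW, Theorems 1.2.12 and 1.2.14] that we need. Étale charts are allowed in its conclusion.

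**Theorem 2.4.** (Relative desingularization) *Let $p:Z\to V$ be a projective morphism of snc pairs, with $Z$ irreducible and dominating a component of $V$. Let $U\subset Z$ be the open set where $p$ is log smooth. Then there are toroidal pairs $V_1,Z_1$, projective birational morphisms of pairs $V_1\to V$ and $Z_1\to Z$, and a log smooth lift $Z_1\to V_1$ of $p$. Over $U$, the pair $Z_1$ is the saturated fibre product $U\times_VV_1$.*

Since the characteristic is zero, $U$ contains the generic fibre of $p$.

## 3. Equivalence of analytic functions

### 3.1. An isotopy theorem

Let $I$ be an open interval and $t:M\times I\to I$ the projection. Functions on $M\times I$ keep their names when pulled back to a tower.

**Theorem 3.1.** *Let $F$ be an analytic function on $M\times I$, and $P$ a real polynomial with simple roots. Consider a tower over $M\times I$ with $\sigma$ onto, such that*

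*(i) $t$ is a submersion on every stratum of every $N_l$;*

*(ii) $P(F)$ is a monomial on $N$ which vanishes on every face;*

*(iii) $dF$ and $dt$ are independent on $N$ off the faces.*

*Then $\partial/\partial t$ lifts to an analytic section $\delta$ of $T^{\log}N$ whose flow preserves $F$ and carries fibres of $\sigma$ onto fibres of $\sigma$. For $a,b\in I$, the flow therefore induces a homeomorphism $h$ of $M$, isotopic to the identity, with $F_a=F_b\circ h$.*

*Proof.* By (ii), $\omega=dF/P(F)$ is a logarithmic form on $N$. If $x_E$ is an equation of a face $E$, then $\omega(x_E\partial_{x_E})\ne0$ along $E$.

For an attached face $E$ of $N_k$ of level $l$, let
$$d_E:T^{\log}N_k|_E\longrightarrow T^{\log}E\longrightarrow p_E^*T^{\log}N_l$$
be restriction followed by the differential of $p_E$. It is onto, and it kills $x_E\partial_{x_E}$.

**Step 1.** *In the two cases of (b), we have respectively $d_{E'}=d_E$ and $d_{E'}=d_H\circ d_E$ along $E\cap E'$.*

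By density it suffices to check this at a point $x$ lying on no third face. By (a), $p_{E'}(x)$ lies on no face, so the logarithmic tangent space there is the ordinary one. Each side is then the natural map $T^{\log}_xN_k\to T_x(E\cap E')$ followed by an ordinary differential. These differentials agree by (b).

**Step 2.** *There are analytic sections $\delta_k$ of $T^{\log}N_k$ such that*
$$dt(\delta_k)=1,\qquad d_E\delta_k=\delta_l\circ p_E\ \text{ for each attached face $E$ of level $l$},\qquad \omega(\delta_d)=0 .$$

We use induction on $k$. For a stratum $Z$ of $N_k$, let $\mathcal A_Z\subset T^{\log}N_k|_Z$ be defined by the first equation, by the second for all attached $E\supset Z$, and by the third if $k=d$. Then $\mathcal A_Y\subset\mathcal A_Z$ whenever $Y\subset Z$. We claim that $\mathcal A_Z$ is a non-empty affine subbundle.

Suppose that $Z$ lies in no attached face. By (i), $dt$ is nowhere zero on $T^{\log}N_k$. For $k=d$, the forms $dt$ and $\omega$ are independent. This follows from (iii) off the faces, and from their values on $x_E\partial_{x_E}$ on a face $E$.

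Otherwise, choose an attached face $E\supset Z$ of maximal level $l$. By step 1 and the properties of $\delta_l$, the equation for $E$ implies those for the other faces, and it implies $dt=1$. The map $d_E$ is onto, and so is $(d_E,\omega)$ when $k=d$. This proves the claim.

We now construct compatible sections of the $\mathcal A_Z$ by induction on $\dim Z$. The sections on the proper substrata of $Z$ define a section of $T^{\log}N_k$ on a normal crossing divisor of $Z$. It extends to $Z$ by Cartan's Theorem B (compare [FS1, corollary 2.4]). Project the extension orthogonally onto $\mathcal A_Z$, for an analytic bundle metric. This does not change it on the substrata. At the end of the induction we obtain $\delta_k$.

**Step 3.** *The field $\delta=\delta_d$ has the required properties.*

Since $t$ is proper on each $N_l$, the flows exist over all of $I$. They preserve the faces and commute with the maps $p_E$. The equation $\omega(\delta)=0$ means that $F$ is preserved.

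Define $\kappa:N\to\coprod N_l^*$ as follows. On $N^*$ it is the identity. At any other point $x$, put $\kappa(x)=p_E(x)$, where $E$ is an attached face of least level through $x$. This is well defined by (a) and (b), and $\kappa$ commutes with the flows. By (c), $\sigma(x)=\sigma(x')$ if and only if $\kappa(x)=\kappa(x')$. So the flow carries fibres of $\sigma$ onto fibres. As $\sigma$ is proper and onto, it descends to a continuous flow on $M\times I$. $\square$

Along the flow of a section of $T^{\log}N$, every monomial is multiplied by a positive unit.

### 3.2. Nash models and cardinality of the set of classes

**Theorem 3.2.** *Let $M$ be a compact Nash manifold and $f$ a non-constant analytic function on $M$. Then $f$ is blow-analytically equivalent to a Nash function $g$, which can be taken arbitrarily close to $f$ in the $C^\infty$ topology. The homeomorphism $h$ with $f=g\circ h$ can be chosen with the following properties.*

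*(1) It is isotopic to the identity.*

*(2) It restricts to an analytic diffeomorphism $M\setminus\operatorname{Sing} f\to M\setminus\operatorname{Sing} g$, whose Jacobian is bounded and bounded away from zero.*

*(3) If an analytic factorization $f=f_1\cdots f_q$ is given, there is a Nash factorization $g=g_1\cdots g_q$ such that $f_i$ and $g_i\circ h$ have the same sign at every point.*

By (3), any finite family of global analytic subsets of $M$ is carried by one ambient isotopy to a family of Nash subsets. Likewise, sets defined by global analytic inequalities are carried to semialgebraic sets.

**Theorem 3.3.** *Let $M$ be a compact analytic manifold.*

*(1) There is a sequence of analytic functions on $M$ such that every analytic function on $M$ is blow-analytically R-L equivalent to one of them. No finite sequence has this property.*

*(2) Let $T$ be a compact analytic manifold and $F$ an analytic function on $M\times T$. Then there are $t_1,\dots,t_r\in T$ such that every $F_t$ is blow-analytically R-L equivalent to some $F_{t_i}$.*

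Both proofs are given in section five.

*Remark.* (i) In theorem 3.2, $h$ cannot in general be a $C^1$ diffeomorphism. Such a map preserves the cross-ratios of tangent cones in Whitney's example [Wh].

(ii) Compactness is necessary, as $\sin x$ on $\mathbf R$ shows.

(iii) Our modifications are blowings-up of ideals with smooth total space. We do not prove that they are composites of blowings-up with smooth centres. Nor do we settle the question of [FS2] whether blow-analytically equivalent Nash functions are blow-Nash equivalent.

## 4. Construction of towers

Theorem 2.4 makes one map log smooth. To build a tower, we must extend the resulting modification from a stratum to the ambient scheme. We must then transmit it to all higher members of the tower without losing the log smoothness already obtained.

### 4.1. Extension from a stratum

The next lemma uses a dilatation, as in deformation to the normal cone.

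**Lemma 4.1.** *Let $Z$ be a stratum of an snc pair $V$, with ideal $I_Z$. Let $\mathfrak a$ be an ideal on $V$ whose zero set $B$ does not contain $Z$. Give each modification of $V$, or of $Z$, the preimage of $\partial V\cup B$, or of $\partial Z\cup B$, as boundary.*

*Let $W\to V$ be projective, birational and an isomorphism off $B$, with $W$ normal and $\mathfrak a\mathcal O_W$ invertible. Suppose that the normalization $\tilde Z$ of the strict transform of $Z$ is toroidal. Then for large $\nu$, the normalized blowing-up $W_\nu$ of $I_Z+\mathfrak a^\nu$ on $W$ is toroidal along the strict transform of $Z$, and this strict transform is $\tilde Z$.*

*Proof.* We work near a closed point of $\tilde Z$. By quasi-compactness, one bound on $\nu$ will serve for all points.

On a small affine open subset of $V$, let $x_1,\dots,x_c$ define the boundary components containing $Z$, and let $u_1,\dots,u_r$ define the others. We may assume that $I_Z=(x)$ and that each $Z\cap\{u_i=0\}$ is irreducible. Over this open set take $\operatorname{Spec}R\subset W$ on which $\mathfrak a=(b)$. Let $C$ be the ring of $\tilde Z$ over $\operatorname{Spec}R$, so that $C_b=R_b/(x)$.

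Put $y=x/b^\nu$. The chart of $W_\nu$ containing the strict transform of $Z$ is the normalization of $R[y]$. Any given element of $(x)R_b$ lies in $(y)R[y]$ when $\nu$ is large. We apply this remark to finitely many elements, all independent of $\nu$.

Lift generators of $C$ to $R_b$. Each lift is a root, modulo $(x)R_b$, of a monic polynomial over $R$. It is therefore integral over $R[y]$ for large $\nu$, and adjoining it to $R$ does not change the normalization of $R[y]$. So we may assume that $R\to C$ is onto, and we may then shrink $\operatorname{Spec}R$ around our point. The kernel of $R\to C$ is finitely generated and lies in $(x)R_b$. Hence
$$R[y]/(y)=C\qquad\text{for large }\nu .$$
It remains to show that $\operatorname{Spec}R[y]$ is toroidal, and hence normal, along $\operatorname{Spec}C$.

Let $\Lambda$ be the localization of $R_b$ at $1+(x)R_b$. Then $\Lambda/(x)=C_b$, and units of $C_b$ lift to units of $\Lambda$. By the remark above:

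$(*)$ A given element of $\Lambda$ whose class lies in $C$ is, for large $\nu$, regular on $\operatorname{Spec}R[y]$ along $\operatorname{Spec}C$, and restricts to that class.

Take a chart $Q\to C$ of $\tilde Z$ with $Q^{gp}$ free. On the snc pair $\operatorname{Spec}C_b$ we can write $q=\varepsilon(q)u^{\alpha(q)}$, where $\varepsilon:Q^{gp}\to C_b^\times$ and $\alpha:Q\to\mathbf N^r$ are homomorphisms. We take $\alpha_i=0$ if $u_i$ is a unit of $C_b$. Lift $\varepsilon$ to $\tilde\varepsilon:Q^{gp}\to\Lambda^\times$, and set $\tilde q=\tilde\varepsilon(q)u^{\alpha(q)}$.

By $(*)$, the $\tilde q$ are regular near $\operatorname{Spec}C$. They are invertible there wherever $bu_1\cdots u_r\neq0$. On $\tilde Z$, each of $b,u_1,\dots,u_r$ is a unit times some $q$. Its quotient by $\tilde q$ lies in $\Lambda$, so it is a unit along $\operatorname{Spec}C$ by $(*)$.

Thus the $\tilde q$ and $y$ define a chart $Q\oplus\mathbf N^c$ whose elements are all invertible exactly off the boundary. At a closed point of $\tilde Z$, the quotient by the non-units of this chart is the same as for $Q\to C$. The dimension and the rank have both increased by $c$. Kato's criterion now applies. $\square$

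### 4.2. Existence of towers

Fix a non-zero $\varphi\in A$. Let $\Sigma\subset X$ be the closed set where the scheme $\{\varphi=0\}$ is not regular, that is, where $\varphi$ has order at least two.

**Definition 4.2.** Let $0\le j\le n$. A *$j$-tower* consists of reduced closed subschemes
$$X=X_n\supset X_{n-1}=\Sigma\supset\dots\supset X_{j-1},\qquad \dim X_l\le l,\qquad X_{-1}=\emptyset,$$
and of snc pairs $V_l$, for $j\le l\le n$, with projective morphisms $\pi_l:V_l\to X_l$. We impose three conditions.

(T1) $V_l$ is empty or of pure dimension $l$, and $\pi_l$ is an isomorphism over $X_l\setminus X_{l-1}$.

(T2) $\partial V_n=\pi_n^{-1}\{\varphi=0\}$, and $\partial V_l=\pi_l^{-1}(X_{l-1})$ for $l<n$. Each $\pi_l^{-1}(X_m)$ with $j-1\le m<l$ is a union of boundary components.

A stratum $Z$ of $V_k$ has *level* $l$ if its generic point maps into $X_l\setminus X_{l-1}$. If $l<k$, then $\pi_k$ lifts to a rational map $p_Z:Z\dashrightarrow V_l$. We call $Z$ *good* if $p_Z$ is a log smooth morphism of pairs.

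(T3) Every stratum of $V_k$ of level $l$, with $j\le l<k$, is good.

By (T2), a component of the intersection of two strata of levels $l$ and $l'$ has level $\min(l,l')$.

**Theorem 4.3.** *A $0$-tower exists.*

An $n$-tower is obtained by blowing up $\Sigma$, normalizing and applying theorem 2.3. So let a $(j+1)$-tower be given. We must produce a $j$-tower.

Call an ideal $\mathfrak a\subset A$ a *centre* if its zero set $\Theta$ lies in $X_j$ and has dimension less than $j$, and if the blowing-up $V_{\mathfrak a}$ of $\mathfrak a$ on $X_j$, with the preimage of $\Theta$, is an snc pair of pure dimension $j$ (or is empty). Suppose we are given a closed subset of $X_j$ of dimension less than $j$, and a projective birational model of the $j$-dimensional part of $X_j$. Then there is a centre such that $\Theta$ contains the subset and $V_{\mathfrak a}$ dominates the model. This follows from [Te, Theorem 1.1.6], because a composite of blowings-up supported over $\Theta$ is again such a blowing-up.

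We say that the $(j+1)$-tower is *prepared* by a centre $\mathfrak a$ if

- $\mathfrak a\mathcal O_{V_k}$ is invertible for all $k>j$, and
- every stratum which maps into $X_j$, but not into $\Theta$, has an image of dimension $j$.

In this case put $X_{j-1}=\Theta$ and $V_j=V_{\mathfrak a}$. Then (T1) and (T2) hold, and $p_Z$ is a morphism of pairs for every stratum $Z$ of level $j$.

List the strata of level $j$ in $V_{j+1},\dots,V_n$, first by increasing index $k$ and then by increasing dimension. Enlarging $\Theta$ and modifying the $V_k$ over it only replaces each member of this list by its strict transform. Theorem 4.3 therefore follows from the next proposition.

**Proposition 4.4.** *(1) Any $(j+1)$-tower can be modified, over the zero set of a centre, into a tower prepared by that centre.*

*(2) Suppose that a tower is prepared and its first $m$ strata of level $j$ are good. Then it can be modified in the same way, for a centre whose zero set contains the old one, so that its first $m+1$ strata of level $j$ are good.*

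*Proof.* We prove both parts together. Call a stratum of $V_k$ *marked* if its level lies strictly between $j$ and $k$, or, in case (2), if it is among the first $m$ strata of level $j$. Marked strata are good. Lemma 2.2(1) and the order of the list give the following.

(M) The components of the intersection of two marked strata are marked. If $Y\subset Z$ are marked and have different levels, then $H=p_Z(Y)$ is a marked stratum of the same level as $Y$, and $p_Y=p_H\circ p_Z$.

**Step 1. The new centre.** In case (1), choose a centre $\mathfrak a$ whose zero set $\Theta$ contains the image of every stratum that maps into $X_j$ with image of dimension less than $j$.

In case (2), let $Z_0\subset V_i$ be the next stratum of the list. If $Z_0$ lies in a marked stratum $Z$, it is already good. Indeed, $p_Z$ maps it log smoothly onto a component of $V_j$ or onto an earlier stratum of the list.

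So assume that it lies in none. Then each component of its intersection with a marked stratum has level $j$ and smaller dimension, and is marked. By lemma 2.2(2), the log smooth locus $U$ of $p_{Z_0}$ contains all these intersections.

Apply theorem 2.4 to $p_{Z_0}:Z_0\to V_j$, and call the result $\hat Z\to\hat V$. Choose a centre $\mathfrak a$ such that $V_{\mathfrak a}$ dominates $\hat V$, and such that $\Theta$ contains $X_{j-1}$ and the images of $\partial\hat V$, of $Z_0\setminus U$, and of the locus where $\hat V\to V_j$ is not an isomorphism. Take the saturated base change of $\hat Z$ to $V_{\mathfrak a}$, and resolve it toroidally by theorem 2.3.

We get an snc pair $Z_0^\sharp$, log smooth over $V_{\mathfrak a}$ and projective over $Z_0$. It coincides with $Z_0$ away from $\Theta$. Over $U$ it is a toroidal modification of the saturated fibre product $U\times_{V_j}V_{\mathfrak a}$.

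**Step 2. The induction.** Write $B$ for the preimage of $\Theta$ in any scheme. Put $V'_j=V_{\mathfrak a}$. In case (2), this is the blowing-up of $J_j=\mathfrak a\mathcal O_{V_j}$ on $V_j$. We construct $V_k'\to V_k$ by induction on $k>j$. Once $V'_l$ is constructed, we write it as the blowing-up of an ideal $J_l$ on $V_l$ which is trivial off $B$.

Let $Z\subset V_k$ be marked, of level $l$. Let $Z^\sharp$ be the saturated fibre product $Z\times_{V_l}V'_l$. It is log smooth over $V_l'$, and so it is toroidal. It is therefore the normalized blowing-up of $J_l\mathcal O_Z$. Let $J_Z$ be the preimage of $J_l\mathcal O_Z$ under $\mathcal O_{V_k}\to\mathcal O_Z$. We require the following of $V'_k$.

(A) It is projective over $V_k$, isomorphic to it off $B$, and snc with the preimage of $\partial V_k$.

(B) The ideal $\mathfrak a$ and all the $J_Z$ become invertible on it.

(C) The strict transform of each marked $Z$ is a toroidal modification of $Z^\sharp$. In case (2) and for $k=i$, the same holds for $Z_0$.

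These conditions prove the proposition, since every stratum of $V'_k$ not contained in $B$ is a strict transform.

**Step 3.** *For marked strata $Z,Z_1$ of $V_k$, the ideal $J_Z$ is quasi-monomial on $Z_1^\sharp$. For $k=i$, it is also quasi-monomial on $Z_0^\sharp$.*

Let $l$ and $l_1$ be the levels of $Z$ and $Z_1$. The ideal $J_Z\mathcal O_{Z_1}$ is trivial off $Z\cap Z_1$. Near a component $Y$ of this intersection, it is the preimage in $\mathcal O_{Z_1}$ of $J_l\mathcal O_Y$.

Suppose that $l_1>l$, and let $H=p_{Z_1}(Y)\subset V_{l_1}$. By (M), near $Y$ we have
$$J_Z\mathcal O_{Z_1}=J_H\mathcal O_{Z_1}+I_Y .$$
By (B) for $V'_{l_1}$, the ideal $J_H$ is monomial on $V'_{l_1}$, and so on $Z_1^\sharp$. The ideal $I_Y$ is monomial too.

Suppose that $l_1\le l$, so that $Y$ has level $l_1$. We first check that $J_l$ is quasi-monomial on $Y^\sharp$. If $l_1=l$, it is invertible there. If $l_1<l$, let $H=p_Z(Y)\subset V_l$. Then $J_l$ is invertible on the strict transform of $H$ in $V_l'$, which by (C) is a toroidal modification of $H^\sharp$. So $J_l$ is quasi-monomial on $H^\sharp$, and hence on $Y^\sharp$.

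By lemma 2.2(2), étale locally $Z_1=Y\times\mathbf A^c$ over $V_{l_1}$. Thus $Z_1^\sharp=Y^\sharp\times\mathbf A^c$, and our ideal is the sum of $J_l\mathcal O_{Y^\sharp}$ and the ideal of the coordinates of $\mathbf A^c$. It is quasi-monomial.

This second argument also applies to $Z_0$ over $U$. Since $Z\cap Z_0\subset U$, the ideal is trivial near the rest of $Z_0$.

**Step 4. The marked strata.** Let $W$ be the normalized blowing-up of $\mathfrak a\prod_ZJ_Z$ on $V_k$, the product being over the marked strata. By step 3, the normalized strict transform of each marked $Z$ is a toroidal modification of $Z^\sharp$.

Apply lemma 4.1 to each marked stratum in turn, and keep the name $W$ for the result. Each ideal $I_Z+\mathfrak a^\nu$ is monomial on all these normalized strict transforms, and on the part of $W$ that is already toroidal. So both the hypothesis of the lemma and its earlier conclusions persist. At the end, $W$ is toroidal on an open set $W^0$ containing the strict transforms of all marked strata, and these are toroidal modifications of the $Z^\sharp$.

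**Step 5. The stratum $Z_0$.** This step occurs only in case (2), for $k=i$. The scheme $W$ is the normalized blowing-up on $V_i$ of the product $\mathfrak c$ of all the ideals used in step 4. By step 3, $\mathfrak c$ is quasi-monomial on $Z_0^\sharp$. Its normalized blowing-up $Z''$ on $Z_0^\sharp$ is thus a toroidal modification.

Write $Z_0^\sharp$ as the blowing-up of an ideal $K$ on $Z_0$, trivial off $B$. Let $Z'$ be the strict transform of $Z_0$ in $W$. Then $Z''$ is the normalized blowing-up of $K$ on $Z'$. Since $\mathfrak a$ is a factor of $\mathfrak c$, both $Z''$ and the normalization of $Z'$ are, over $U$, toroidal modifications of $U\times_{V_j}V_{\mathfrak a}$.

Shrink $W^0$ around the strict transforms of the marked strata so that $Z'\cap W^0$ lies over $U$. There $Z'$ is a stratum of $W^0$, so it is normal, and $K\mathcal O_{Z'}$ is quasi-monomial. The preimage in $\mathcal O_W$ of the integral closure of $K\mathcal O_{Z'}$ is therefore monomial on $W^0$, and it is trivial off $B$.

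Blow up this ideal and normalize. This is a toroidal modification over $W^0$, and the normalized strict transform of $Z_0$ becomes $Z''$. Now apply lemma 4.1 to $Z_0$. As in step 4, $W$ becomes toroidal along this strict transform as well.

**Step 6. Conclusion.** Apply theorem 2.3 to $W$ and call the result $V'_k$. Conditions (A) and (B) hold by construction. Condition (C) holds because this last modification is toroidal along all the strict transforms concerned. $\square$

**Corollary 4.5.** *The real points $N_l=V_l(\mathbf R)$ of a $0$-tower form a tower over $M$. Its top map is the blowing-up of an ideal $\mathfrak b\subset A$ with zero set in $\Sigma$. On $N$, the function $\varphi$ is a monomial vanishing on every face.*

*Proof.* The faces are the real points of the boundary components. The attached faces of $N_k$ are those of level less than $k$. Condition (a) follows from (T2), (T3) and the Jacobian criterion, and (c) follows from (T1).

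For (b), let $Y$ be a component of $E\cap E'$. It has level $l'$. If $l>l'$, then by (T2) the irreducible set $p_E(Y)$ lies in a boundary component $H$ of level $l'$. The required identities hold at the generic point of $Y$ by (T1), and so on all of $Y$. The remaining assertions follow from subsection 2.1 and (T2). $\square$

## 5. Proofs of theorems 3.2 and 3.3

### 5.1. A stable algebraic model

**Proposition 5.1.** *Let $f$ be a non-constant analytic function on $M$ whose critical values lie in a subfield $k$ of $\mathbf R$. Then there exist the set $S\subset\mathbf R^e$ of real points of a smooth affine $k$-variety, a polynomial $G$ over $k$, an analytic map $s:M\to S$ with $f=G\circ s$, and a $C^1$ neighbourhood $\mathcal U$ of $s$, with the following property.*

*Let $s_t:M\to S$ be an analytic family in $\mathcal U$, over an open interval $I\supset[0,1]$, with $s_0=s$. Then $f$ is blow-analytically equivalent to $G\circ s_1$, by a homeomorphism satisfying (1) and (2) of theorem 3.2.*

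*Proof.* Let $P\in k[u]$ have as simple roots $0$ and the critical values of $f$. Take a $0$-tower for $\varphi=P(f)$. The real points of $\Sigma$ form $\operatorname{Sing} f$. Embed each $V_l$ in a projective space over $A$, using generators $b_0,\dots,b_m$ of $\mathfrak b$ for $V_n$. Put $V_l^*=V_l\setminus\pi_l^{-1}(X_{l-1})$. We record the following algebraic data, on finite affine covers.

1. Local equations of $V_l$, as many as its codimension, and one further equation for each boundary component.
2. The morphisms $p_E$, the identities $\pi_l\circ p_E=\pi_k$, and the identities (b) on the components of $E\cap E'$.
3. Expressions, as units times products of boundary equations, of the following: the pull-backs of boundary equations by the $p_E$, the function $P(f)$ on $V_n$, local generators of $\mathfrak b\mathcal O_{V_n}$, and the Jacobian determinant of the equations of $V_n$ with respect to the fibre coordinates.
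4. The fact that the $V_l^*\to X$ are immersions with disjoint images.
5. The fact that, off the zero set of $\mathfrak b$, the scheme $V_n$ is the graph of $(b_0:\dots:b_m)$.
6. For $l<n$, local expressions of $P(f)$ as an element of the square of the ideal of $V_l^*$ in $X$. These exist because $V^*_l$ is regular and lies in $\Sigma$.

All of this is of finite presentation over $A$. By theorem 2.1 and [EGA, 8.8.2 and 8.10.5], it comes by base change from data with the same six properties over a smooth $k$-algebra $R\to A$. We also arrange that $f$ is the image of some $G\in R$. Choose generators of $R$, and let $S=\operatorname{Hom}_k(R,\mathbf R)\subset\mathbf R^e$. The homomorphism $R\to A$ is an analytic map $s:M\to S$, and $f=G\circ s$.

Any analytic map $s':M\to S$ pulls these data back to compact analytic subspaces $N_l(s')$ of $M$ times a projective space, with faces and maps $p_E$. Put $f'=G\circ s'$, and consider three conditions at each of their points.

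- The equations of $N_l(s')$ and of the faces through the point have independent differentials.
- The logarithmic differential of each $p_E$ is onto.
- On $N_n(s')$, the logarithmic form $df'/P(f')$ does not vanish.

They hold for $s'=s$. Near a given point they say that certain matrices have maximal rank, and these matrices depend continuously on the point and on the $1$-jet of $s'$. By compactness, the conditions hold for all $s'$ in a $C^1$ neighbourhood $\mathcal U$ of $s$. We shrink $\mathcal U$ so that the pulled-back ideal $\mathfrak b(s')$ is non-zero.

For $s'\in\mathcal U$, items 1–4 then show that the $N_l(s')$ form a tower. By item 5, $N_n(s')$ contains the blowing-up of $\mathfrak b(s')$ and agrees with it off the zero set of that ideal. By item 3, this zero set is nowhere dense in the manifold $N_n(s')$. So the top map is that blowing-up, and in particular it is onto.

The zero set of $\mathfrak b(s')$ lies in the image of the attached faces, and hence in the images of the $N_l^*(s')$ with $l<n$. By item 6, it lies in $\operatorname{Sing} f'$. So the top map is a modification centred in $\operatorname{Sing} f'$.

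Now pull the data back by the family $s_t$. We get a tower over $M\times I$ satisfying the hypotheses of theorem 3.1 for $F=G\circ s_t$. Indeed, the three rank conditions give (a), (i) and (iii), and item 3 gives (ii). The flow from $t=0$ to $t=1$ provides $\Phi$ and $h$, and $h$ is isotopic to the identity.

The ideal $\mathfrak b$ and the Jacobian of the top map are monomial on the total space, so the flow preserves them up to units. Hence $h$ is an analytic diffeomorphism between the complements of the two zero sets of $\mathfrak b$, and its Jacobian is bounded above and below. These zero sets consist of critical points, so $h$ carries $\operatorname{Sing} f$ onto $\operatorname{Sing}(G\circ s_1)$. $\square$

### 5.2. Proof of theorem 3.2

Apply proposition 5.1 with $k=\mathbf R$. Let $\rho$ be a Nash retraction onto $S$ of a tubular neighbourhood in $\mathbf R^e$. Approximate $s$ in the $C^\infty$ topology by a polynomial map $\tilde s:M\to\mathbf R^e$, and put
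$$s_t=\rho\circ\bigl((1-t)s+t\tilde s\bigr),\qquad -1<t<2 .$$
If $\tilde s$ is close enough to $s$, this family lies in $\mathcal U$. Then $g=G\circ\rho\circ\tilde s$ is a Nash function close to $f$, and it is equivalent to $f$ with properties (1) and (2).

For (3), note that each $f_i$ divides $P(f)$, so it is a monomial on $V_n$. Add these expressions to item 3, and choose $R$ so that $f_i$ comes from some $G_i\in R$ with $G=\prod G_i$. Put $g_i=G_i\circ s_1$. The function $G_i\circ s_t$ is a monomial on the total space, so the flow preserves its sign. $\square$

### 5.3. Proof of theorem 3.3

*Proof of (1).* Embed $M$ analytically in a Euclidean space. Constant functions form one class, so let $f$ be non-constant. It has finitely many critical values. After composing it with an analytic diffeomorphism of $\mathbf R$, we may assume that they are rational.

Apply proposition 5.1 with $k=\mathbf Q$, and argue as in subsection 5.2, taking $\tilde s$ with rational coefficients. Then $f$ is blow-analytically equivalent to $G\circ\rho\circ\tilde s$. There are countably many triples $(S,G,\tilde s)$ defined over $\mathbf Q$, and we may fix one retraction $\rho$ for each $S$. This gives the required sequence.

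No finite sequence suffices. The number of strict local extrema is an invariant of the equivalence, and it is unbounded among analytic Morse functions on $M$.

*Proof of (2).* We show, by induction on $d$, that the functions $F_t$ with $t$ in a subanalytic set $K\subset T$ of dimension $d$ have finitely many representatives. The case $d=0$ is clear.

The set of pairs $(t,c)$, with $c$ a critical value of $F_t$, is compact and subanalytic, with finite fibres over $T$. After a finite partition of $K$, we may assume that the critical values are $c_1(t)<\dots<c_r(t)$, with subanalytic graph $\Gamma\subset T\times\mathbf R^r$. By the uniformization theorem [BM, Theorem 0.1], the closure of $\Gamma$ is the analytic image of a compact manifold of dimension $d$.

Let $T'$ be one of its components. The functions $F$ and $c_i$ are analytic on $M\times T'$. Put $\varphi=\prod_i(F-c_i)$. If $\varphi\equiv0$, the functions $F_t$ are constant. Otherwise, corollary 4.5 gives a tower over $M\times T'$ for $\varphi$.

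Let $\Omega\subset T'$ be the set of interior points of the preimage of $\Gamma$ which are regular values of the projections to $T'$ of all strata of the tower. It is open and subanalytic, so it has finitely many components. By Sard's theorem, the rest of the preimage of $\Gamma$ has dimension less than $d$. Its image in $K$ is covered by the induction hypothesis.

Two points of one component of $\Omega$ are joined by an analytic path $I\to\Omega$. The pull-back of the tower to $M\times I$ is a tower satisfying (i) and (iii) of theorem 3.1. As in the proof of proposition 5.1, its top map restricts, for each $t$, to a modification. This modification is centred in $\operatorname{Sing} F_t$, because the $c_i(t)$ are distinct.

Finally, choose an analytic family $\tau_t$ of diffeomorphisms of $\mathbf R$ such that each $\tau_t(c_i(t))$ is constant. One can take the inverse of the flow of a time-dependent analytic vector field on $\mathbf R$, bounded locally in $t$, which equals $c_i'(t)$ at $c_i(t)$. Then $\tau_t\circ F_t$ also satisfies (ii). By theorem 3.1, the functions at the two ends of the path are blow-analytically R-L equivalent. $\square$
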